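# Beating random binning in universal asynchronous Slepian–Wolf coding

Claude

*Autonomous unpublished manuscript*

## Abstract

Two correlated memoryless sources are compressed separately, and neither their joint law nor their relative delay is known. Merhav showed that a universal decoder attains the random-binning error exponent of the MAP decoder. We construct a deterministic universal code whose exponent is never smaller than his and is strictly larger on explicit rate regions. The gain can be arbitrarily large.

We also prove matching converses that hold beyond the critical rate. For large delays, on explicit rate regions, the new exponent is optimal among codes that keep Merhav's guarantee on every type class. For additive-noise sources with uncoded side information, we find the delay threshold below which his exponent can be universally beaten, under a nondegeneracy condition. In that setting we also determine the worst-case reliability function at every rate, when the delay may reach half the block length.

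## 1. Model and previous results

Logarithms are to base 2. The finite alphabets $\mathcal X,\mathcal Y$ have at least two letters and are regarded as subsets of a finite field $\mathbb F$. Put $L_x=\log|\mathcal X|$ and $L_y=\log|\mathcal Y|$.

In the source $(P,d)$, with $-n\le d\le n$, the pairs $(X_j,Y_{j+d})$, $j\in\mathbb Z$, are i.i.d. with law $P$. Two encoders map $X_1^n$ and $Y_1^n$ to at most $2^{nR_x}$ and $2^{nR_y}$ messages, where $R_x,R_y>0$. The decoder must recover both blocks.

A *code* is a sequence of such schemes. Throughout, $d=d_n$ and $|d_n|/n\to\delta$. A code has *exponent at least* $E$ if $\liminf-\frac1n\log P_e\ge E$, and *at most* $E$ if the $\limsup$ is at most $E$.

For $1\le j\le n$ let $s_d(j)=\mathbf 1\{1\le j+d\le n\}$. From now on, positions are read modulo $n$. The $n$ pairs $(X_j,Y_{j+d})$ are then independent with laws $P_{s_d(j)}$, where $P_1=P$ and $P_0=P_X\times P_Y$. The *$d$-type* of $(x,y)$ is the empirical law of $(s_d(j),x_j,y_{j+d})$.

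For a law $Q$ of $(S,X,Y)$, let $Q_s$ be the law of $(X,Y)$ given $S=s$, and define

$$\iota=Q(S=1)\,I(X;Y\mid S=1),\qquad r_x=H(X|S)-R_x,\qquad r_y=H(Y|S)-R_y,$$

$$v=H(X|S)-\iota,\qquad w=H(Y|S)-\iota,\qquad u=H(X|S)+H(Y|S)-\iota,$$

$$m=\min\{R_x-v,\;R_y-w,\;R_x+R_y-u\}=\iota-\max\{r_x,r_y,r_x+r_y\},$$

$$D(Q)=\sum_sQ(S=s)D(Q_s\|P_s),\qquad \Phi(Q)=D(Q)+[m]_+ .$$

Let $\mathcal Q_\delta=\{Q:Q(S=0)=\delta\}$.

**Merhav's theorem** [1, Theorem 1 and §5.3]. *Under random binning, both the MAP decoder and the universal decoder that maximizes $\max_k m(k\text{-type})$ have exponent exactly*

$$E_M(P,\delta)=\min_{Q\in\mathcal Q_\delta}\Phi(Q).$$

He takes $d\ge0$ for notational convenience and explains how to include both signs. His work followed the worst-case analysis of Matsuta and Uyematsu [2]. To my knowledge, $E_M$ is the best exponent known for unknown $P$ and $d$.

Better exponents are known when $d=0$ is given. Oohama and Han [3] encode small type classes one-to-one (see also [8]). This universally yields the case $\delta=0$ of

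$$E_1(P,\delta)=\min\{\Phi(Q):Q\in\mathcal Q_\delta,\ \max(r_x,r_y)\ge0\}.$$

Expurgated and related exponents are due to Csiszár and Körner [4], Csiszár [5], Kelly and Wagner [6], and Dabirnia, Joudeh and Guillén i Fàbregas [7]. All of these assume synchronism.

## 2. New results

### A larger universal exponent

Consider laws $Q$ of $(S,X,Y,S',X',Y')$. Primed quantities such as $m'$ refer to $(S',X',Y')$. Put $T=(S,S')$ and $U=X'-X\in\mathbb F$. We use three conditions:

- **(X)** $H(X|S)\ge R_x$ and $H(X'|X,T)\ge R_x$.
- **(Y)** $H(Y|S)\ge R_y$ and $H(Y'|Y,T)\ge R_y$.
- **(XY)** $[H(U|Y,T)-R_x]_++H(Y'|U,Y,T)\ge R_y$.

A law with $Q(S=0)=\delta$ and $m'\ge m$ is *feasible*

- of kind $x$ if $Y'=Y$ and (X) holds;
- of kind $y$ if $X'=X$ and (Y) holds;
- of kind $xy$ if (X), (Y) and (XY) hold.

Put $R_{xy}=R_x+R_y$. For $J\in\{x,y,xy\}$ define

$$\Psi_J(Q)=D(Q_{SXY})+I(X,Y;S'|S)+[R_J-H(X',Y'|X,Y,T)]_+ .$$

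Let $E^*(P,\delta)$ be the minimum of $\Psi_J(Q)$ over $J$ and over feasible $Q$ of kind $J$. A simpler lower bound will be

$$E_2(P,\delta)=\min\{\Phi(Q):Q\in\mathcal Q_\delta,\ \max(r_x,r_y)\ge0,\ m\le\max(v,w)\}.$$

A minimum over the empty set is $\infty$. The other minima are attained, by compactness and lower semicontinuity.

Call a code *safe* if, uniformly over $d$ and over $d$-types $Q$, it errs on at most a fraction $2^{-nm(Q)+o(n)}$ of the pairs of $d$-type $Q$. This is the guarantee that [1, §5.1], with Markov's inequality, gives for typical random-binning codes.

**Theorem 1.** *For all $R_x,R_y>0$ there is a safe deterministic code, independent of $P$ and $d$, whose exponent is at least $E^*(P,\delta)$ for every $P$ and every delay sequence. Moreover,*

$$E^*\ge E_2\ge E_1\ge E_M .$$

### Strict improvement

Let $\mu^*\propto\sqrt{P_X}$ and $\nu^*\propto\sqrt{P_Y}$ be probability laws, and put

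$$R_x^0=\delta H(\mu^*)+(1-\delta)L_x,\qquad R_y^0=\delta H(\nu^*)+(1-\delta)L_y .$$

If $\delta>0$ and $P_X$ is not uniform, then $R_x^0<L_x$. The same holds for $y$.

A source is *additive* if $\mathcal X=\mathcal Y=\mathbb F$, $X$ is uniform, and $Y-X$ is independent of $X$ with a strictly positive law $P_Z$. For such a source put

$$L=\log|\mathbb F|,\qquad \zeta\propto\sqrt{P_Z},\qquad C=L-H(\zeta),\qquad \delta_0=\frac C{C+L},$$

$$\rho=L-R_x+[L-R_y]_+,\qquad \lambda=\inf_A\frac{L-H(A+Z)}{L-H(A)}\in[0,1].$$

Here $A$ ranges over non-uniform variables on $\mathbb F$, and $Z\sim\zeta$ is independent of $A$.

**Theorem 2.**

**(a)** *If $\delta>0$, $R_x>R_x^0$ and $R_y>R_y^0$, then $E_1>E_M$.*

**(b)** *For an additive source with $R_x<L$, we have $E^*>E_1=E_M$ whenever*

$$\rho<\lambda\big((1-\delta)C-\delta L\big).$$

*Here $\lambda>0$ if $\zeta$ has no zero Fourier coefficient, and $\lambda=C$ for binary sources.*

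**(c)** *Take the binary additive source with crossover probability $p$, and let $R_x=R_y=R\in(\frac12+\delta,1)$. Then $E_M=E_1\le2R-1$ for all $p$, while $E_2\to\infty$ as $p\to0$.*

Parts (b) and (c) include $\delta=0$. There the code beats the Oohama–Han exponent without being told the delay.

### Optimality

**Theorem 3.**

**(a)** *For every strictly positive $P$ there is $\delta_1(P)<1$ with the following property. Let $\delta_1<\delta<1$ and $R_x<L_x$. Suppose that either $R_y>L_y$, or $R_x>R_x^0$ and $R_y^0<R_y<L_y$. Then every safe code has exponent at most $E_1$. Hence $E^*=E_1$, and the code of Theorem 1 is optimal among safe codes.*

**(b)** *Let $P$ be additive, $R_x<L\le R_y$ and $\delta_0<\delta<1$. Suppose a code has exponent at least $E_M$ for all additive sources and delay sequences. Then its exponent at $(P,\delta)$ is at most $E_M(P,\delta)$.*

**(c)** *Let $P$ be additive, $R_x<L\le R_y$ and $\frac12\le\Delta<1$. Minimizing over all schemes of length $n$, including those designed for $P$,*

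$$\lim_{n\to\infty}-\frac1n\log\ \min\ \max_{|d|\le\lceil\Delta n\rceil}P_e(P,d)=E_M(P,\Delta).$$

Theorems 1, 2(b) and 3(b) give a sharp threshold.

**Corollary.** *Let $P$ be additive with $\lambda>0$, let $R_y\ge L$, and consider codes that attain at least $E_M$ for every source and delay. If $\delta<\delta_0$, such a code can exceed $E_M(P,\delta)$ for all $R_x<L$ close to $L$. If $\delta_0<\delta<1$, none can exceed it at any $R_x<L$.*

For the binary source with $p=0.01$, we have $C\approx0.559$ and $\delta_0\approx0.359$.

**Scope and credit.** The converses use delays of both signs. I do not determine the best universal exponent for small delays, or in general for additive sources when both encoders compress.

The decoding metric is Merhav's. The encoders combine the ideas of [3], [4] and [5], with a word-by-word choice of map similar to the iterated expurgation in [7]. The new ingredients are expurgation at all shifts, the two-encoder condition (XY), and a converse based on the complementary delay $d\pm n$.

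We use the standard estimates for types [9]. There are polynomially many types. Up to polynomial factors, a conditional type class has size $2^{nH}$ and probability $2^{-nD}$, where $H$ and $D$ are its conditional entropy and divergence.

## 3. Proof of Theorem 1

### 3.1 The chain of inequalities

Since $T$ determines $S$ and $\iota\le I(X;Y|S)$,

$$H(X|Y,T)\le v,\qquad H(Y|X,T)\le w,\qquad H(X,Y|T)\le u. \tag{1}$$

The same holds with primes. Put

$$H_x=H(X'|Y',T),\qquad H_y=H(Y'|X',T),\qquad H_{xy}=H(X',Y'|T).$$

Suppose that $m'\ge m$, that $Y'=Y$ if $J=x$, and that $X'=X$ if $J=y$. Then

$$R_J-H(X',Y'|X,Y,T)\ \ge\ R_J-H_J\ \ge\ m'\ \ge\ m. \tag{2}$$

Thus $\Psi_J(Q)\ge\Phi(Q_{SXY})$ for feasible $Q$. Condition (X) or (Y) gives $\max(r_x,r_y)\ge0$. To prove $E^*\ge E_2$, it remains to show $m\le\max(v,w)$.

For kind $x$,

$$R_x\le H(X'|X,T)\le H(Y|X,T)+H(X'|Y,T)\le w+R_x-m,$$

so $m\le w$. For kind $y$, symmetrically, $m\le v$.

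For kind $xy$ with $H(U|Y,T)\ge R_x$, condition (XY) gives

$$R_{xy}\le H(U,Y'|Y,T)\le H(X|Y,T)+H(X',Y'|T)\le v+R_{xy}-m.$$

If instead $H(U|Y,T)<R_x$, it gives

$$R_y\le H(Y'|U,Y,T)\le H(X|Y,T)+H(Y'|X',T)\le v+R_y-m.$$

In both cases $m\le v$. The inequalities $E_2\ge E_1\ge E_M$ are immediate.

### 3.2 A list-size lemma

The proof uses the linear-independence argument of Zyablov and Pinsker [10].

**Lemma 4.** *Fix $c$. Let $\mathcal D$ be a family of at most $2^{cn}$ subsets of $\mathbb F^n$. Let $A$ be a uniformly random $\ell\times n$ matrix, with $M=|\mathbb F|^\ell\ge2^{\sqrt n}$. With probability at least $1-2^{-n}$, every $\mathcal C\in\mathcal D$ satisfies*

$$|\mathcal C\cap\ker A|\le2^{O(\sqrt n)}\max\{1,|\mathcal C|/M\}.$$

*Proof.* Split each $\mathcal C$ into at most $1+2^{\sqrt n+1}|\mathcal C|/M$ nonempty pieces of size at most $M2^{-\sqrt n}$. There are at most $2^{cn}|\mathbb F|^n$ pieces in all.

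Any $t$ linearly independent vectors all lie in $\ker A$ with probability $M^{-t}$. So a given piece contains $t$ independent kernel vectors with probability at most $2^{-t\sqrt n}$. Take $t=\lceil(c+\log|\mathbb F|+1)\sqrt n\rceil$. With probability at least $1-2^{-n}$ no piece does, and then each piece has at most $|\mathbb F|^t$ kernel vectors. ∎

### 3.3 The code

Let $n$ be large, $\epsilon=n^{-1/3}$ and $N=n^2$. Let $M_x=|\mathbb F|^{\ell_x}$ be the largest power of $|\mathbb F|$ not exceeding $2^{nR_x}/(2N)$, and define $M_y=|\mathbb F|^{\ell_y}$ likewise. Draw independent uniform matrices $A_1,\dots,A_N$ of size $\ell_x\times n$ and $B_1,\dots,B_N$ of size $\ell_y\times n$.

For delays $d,k$ and an offset $h\in\mathbb Z_n$, four words $x,y,x',y'$ define a law of $(S,X,Y,S',X',Y')$. It is the empirical law of

$$\big(s_d(j),\ x_j,\ y_{j+d},\ s_k(j+h),\ x'_{j+h},\ y'_{j+h+k}\big),\qquad j=1,\dots,n. \tag{3}$$

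Its unprimed marginal is the $d$-type of $(x,y)$. Its primed marginal is the $k$-type of $(x',y')$.

A competitor $(x',y')\ne(x,y)$ has kind $x$, $y$ or $xy$ according to which words differ. For kind $x$ we use $h=d-k$, so that $Y'=Y$. For the other kinds we use $h=0$.

**Forbidden sets.** Call $x$ *simple* if $H(X|S)<R_x-\epsilon$ in (3) for some $d$. Let $\mathcal U(x)$ consist of all simple words, together with all $x'$ for which $H(X'|X,T)<R_x-\epsilon$ for some $d,k,h$. These conditions do not involve $y$ or $y'$. Counting types gives

$$|\mathcal U(x)|\le n^{O(1)}2^{n(R_x-\epsilon)}\le M_x/2.$$

Define simple words $y$ and sets $\mathcal V(y)$ in the same way. Then $|\mathcal V(y)|\le M_y/4$.

Next let $\mathcal W(y)$ consist of those $y'$ for which there are $d,k$ and $e\in\bigcup_a\ker A_a$ such that the empirical law of

$$(T,Y,U,Y')=\big((s_d(j),s_k(j)),\ y_{j+d},\ e_j,\ y'_{j+k}\big)$$

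satisfies

$$[H(U|Y,T)-R_x]_++H(Y'|U,Y,T)<R_y-\epsilon.$$

This set depends on the $A_a$ but not on the $B_b$.

Apply Lemma 4 to each $A_a$ and to all conditional type classes of $e$ given the $(T,Y)$ sequence, over all $y,d,k$. With probability $1-o(1)$, for every $y,d,k$ and every empirical law, the number of possible $e$ is at most

$$2^{n[H(U|Y,T)-R_x]_++O(\sqrt n)}.$$

Each $e$ allows at most $2^{nH(Y'|U,Y,T)}$ words $y'$. Since $n\epsilon=n^{2/3}$, it follows that for every $y$,

$$|\mathcal W(y)|\le2^{n(R_y-\epsilon)+O(\sqrt n)}\le M_y/4. \tag{4}$$

**Good indices.** Call $a$ *good for $x$* if $A_ax'\ne A_ax$ for all $x'\in\mathcal U(x)\setminus\{x\}$. Call $b$ *good for $y$* if $B_by'\ne B_by$ for all $y'\in(\mathcal V(y)\cup\mathcal W(y))\setminus\{y\}$.

For a fixed word, the indices are good independently, each with probability at least $1/2$. For $y$, this holds conditionally on any $A_1,\dots,A_N$ satisfying (4). Since $2|\mathbb F|^n2^{-N}\to0$, with probability $1-o(1)$ every word has a good index.

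**Collision counts.** A *pattern* is a tuple $\pi=(d,k,J,Q)$, where $Q$ is a possible empirical law (3) for a competitor of kind $J$. Let $\mathcal T_\pi$ be the set of $(x,y)$ for which $(T,X,Y)$ has empirical law $Q_{TXY}$.

Call $(x,y)\in\mathcal T_\pi$ *$\pi$-bad* if some competitor of kind $J$ produces the law $Q$ and satisfies $A_ax'=A_ax$ and $B_by'=B_by$ for some $a,b$.

At most $2^{nH(X',Y'|X,Y,T)}$ competitors produce $Q$. Each collides with probability at most $n^{O(1)}2^{-nR_J}$. There are polynomially many patterns, so by Markov's inequality, with probability at least $1/2$, all patterns satisfy

$$\frac{\#\{\pi\text{-bad pairs}\}}{|\mathcal T_\pi|}\le n^{O(1)}\,2^{-n[R_J-H(X',Y'|X,Y,T)]_+}. \tag{5}$$

Fix matrices for which (5) holds and every word has a good index.

**Encoders and decoder.** The first encoder sends a bit saying whether $x$ is simple, the least index $a$ good for $x$, and $A_ax$. This uses at most $2NM_x\le2^{nR_x}$ messages. The second encoder does the same with the $B_b$. Among the pairs that produce the received messages, the decoder outputs one maximizing $\max_k m(k\text{-type})$.

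### 3.4 Error analysis

Fix $d$, and suppose $(x,y)$ is decoded as a competitor $(x',y')$ of kind $J$. Let $k$ maximize the competitor's metric, and let $Q$ be the law (3). Then $m'\ge m$, and $(x,y)$ is $\pi$-bad for $\pi=(d,k,J,Q)$. The set $\mathcal T_\pi$ lies inside the $d$-type class of $(x,y)$. So (2) and (5), summed over patterns, show that the code is safe.

We next check the feasibility conditions.

- If $x'\ne x$, then $x'\notin\mathcal U(x)$. Hence $x'$ is not simple, and by the transmitted bit neither is $x$. Thus (X) holds up to $\epsilon$.
- If $y'\ne y$, then in the same way (Y) holds up to $\epsilon$.
- If both words differ, then $x'-x\in\ker A_a$ and $y'\notin\mathcal W(y)$. Thus (XY) holds up to $\epsilon$.

Under $(P,d)$, all pairs in $\mathcal T_\pi$ are equally likely. Their total probability is at most $2^{-n(D(Q_{SXY})+I(X,Y;S'|S))}$. By (5),

$$P_e(P,d)\le n^{O(1)}\,2^{-n\min\Psi_J(Q)}.$$

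The minimum runs over $J$ and over laws with $Q(S=0)=|d|/n$ that are feasible of kind $J$ up to $\epsilon$. Every limit point of such laws is feasible, and $\Psi_J$ is lower semicontinuous. So the exponent is at least $E^*$. ∎

## 4. Proof of Theorem 2

We use the following identity, valid for laws $\mu,p$ and $p^*\propto\sqrt p$:

$$D(\mu\|p)-H(\mu)=2D(\mu\|p^*)-2\log\sum_a\sqrt{p(a)}. \tag{6}$$

### Part (a)

Let $Q\in\mathcal Q_\delta$ have $\Phi(Q)<\infty$ and $r_x\ge0$. Let $\mu,\nu$ be the marginals of $Q_0$. Since $R_x>R_x^0$, we have $H(\mu)>H(\mu^*)$.

Replace $Q_0$ by $\mu^*\times\nu$. This leaves $r_y$ unchanged and raises $[m]_+$ by at most $\delta(H(\mu)-H(\mu^*))$. It lowers $D(Q)$ by at least $\delta(D(\mu\|P_X)-D(\mu^*\|P_X))$. By (6), $\Phi$ falls by at least $2\delta D(\mu\|\mu^*)>0$.

The same argument applies if $r_y\ge0$. Since $E_M$ is finite, $E_1>E_M$. ∎

If both $r_x\ge0$ and $r_y\ge0$, the modified law is still admissible for $E_1$. So under the hypotheses of (a),

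$$\text{every minimizer for a finite }E_1\text{ has }\min(r_x,r_y)<0. \tag{7}$$

### Additive sources

Assume $R_x<L$ and $\delta<1$. For a law $\xi$ on $\mathbb F$, put $\theta(\xi)=\delta L+(1-\delta)H(\xi)$. Define $Q[\xi]\in\mathcal Q_\delta$ as follows. Given $S=0$, the pair $(X,Y)$ is uniform. Given $S=1$, $X$ is uniform and $Y-X\sim\xi$ is independent of $X$.

Let $Q\in\mathcal Q_\delta$, and let $\xi$ be the law of $Y-X$ given $S=1$. Then

$$v,w\le\theta(\xi),\qquad m\ge L-\rho-\theta(\xi),\qquad D(Q)\ge(1-\delta)D(\xi\|P_Z). \tag{8}$$

The middle bound also uses $u\le L+v$. All three are equalities for $Q[\xi]$, and the last is an equality only for $Q[\xi]$. Since $Q[\xi]$ has $r_x>0$,

$$E_M=E_1=\min_\xi\Big\{(1-\delta)D(\xi\|P_Z)+\big[(1-\delta)(L-H(\xi))-\rho\big]_+\Big\}. \tag{9}$$

Suppose $\rho<(1-\delta)C$. Then (6) and (8) show that $Q^*=Q[\zeta]$ is the unique minimizer of $\Phi$, with $m(Q^*)=(1-\delta)C-\rho>0$.

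### Part (b)

Let $Z\sim\zeta$ be independent of a pair $(A,B)$ on $\mathbb F^2$. Conditioning on $B$ and using $\lambda\le1$ gives

$$2L-H(A\pm Z,B)\ge\lambda\big(2L-H(A,B)\big). \tag{10}$$

Put $G=(1-\delta)C-\delta L$ and assume $\rho<\lambda G$. In particular, $\rho<(1-\delta)C$.

Suppose a feasible $Q$ of kind $J$ has $\Psi_J(Q)=E_M$. Then $Q_{SXY}=Q^*$, $I(X,Y;S'|S)=0$, and equality holds throughout (2). So $X$ and $Y$ are uniform given any value $t$ of $T$. When $t$ has $S=1$, the variable $Z=Y-X$ has law $\zeta$ and is independent of $Y$. We derive the contradiction $\rho\ge\lambda G$ for each kind.

*Kind $x$.* Put $\rho_x=L-R_x\le\rho$. Equality in (2) says that $X'$ and $X$ are independent given $(Y,T)$, and that

$$L-H(X'|Y,T)=(1-\delta)C-\rho+\rho_x.$$

If $t$ has $S=1$, then $Z$ is independent of $(X',Y)$. By (10),

$$L-H(X'|X,t)\ge\lambda\big(L-H(X'|Y,t)\big).$$

If $t$ has $S=0$, then trivially

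$$L-H(X'|X,t)\ge0\ge\lambda\big(L-H(X'|Y,t)\big)-\lambda L.$$

Averaging over $t$ and using (X) gives $\rho_x\ge\lambda(G-\rho+\rho_x)$. Hence $\lambda G\le\rho_x+\lambda(\rho-\rho_x)\le\rho$.

*Kind $y$.* Condition (Y) forces $R_y\le L$, and the argument is symmetric.

*Kind $xy$.* Again $R_y\le L$, so $R_{xy}=2L-\rho$. Equality in (2) says that $(X',Y')$ and $(X,Y)$ are independent given $T$, and that

$$2L-H(X',Y'|T)=(1-\delta)C.$$

By this independence and (X),

$$H(U|Y,T)\ge H(X'|X,Y,T)=H(X'|X,T)\ge R_x.$$

So (XY) reads $2L-H(U,Y'|Y,T)\le\rho$.

If $t$ has $S=1$, then $U=X'+Z-Y$, where $Y$, $Z$ and $(X',Y')$ are independent. By (10),

$$2L-H(U,Y'|Y,t)=2L-H(X'+Z,Y'|t)\ge\lambda\big(2L-H(X',Y'|t)\big).$$

If $t$ has $S=0$, then

$$2L-H(U,Y'|Y,t)\ge L-H(Y'|t)\ge\lambda\big(2L-H(X',Y'|t)\big)-\lambda L.$$

Averaging gives $\rho\ge\lambda G$. This proves $E^*>E_M$.

*The constant $\lambda$.* Let $\sigma$ be the least modulus of a Fourier coefficient of $\zeta$. Let $f$ be the law of $A$ minus the uniform law. In nats, the $\chi^2$ bound, Pinsker's inequality and Parseval's identity give

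$$L-H(A)\le|\mathbb F|\,\|f\|_2^2,\qquad L-H(A+Z)\ge\tfrac12\|f*\zeta\|_1^2\ge\tfrac12\sigma^2\|f\|_2^2.$$

So $\lambda\ge\sigma^2/(2|\mathbb F|)$.

For binary $A$, the entropy $H(A+Z)$ is a convex function of $H(A)$ [11]. It therefore lies below the chord from $(0,H(\zeta))$ to $(1,1)$, which gives $\lambda\ge C$. A constant $A$ gives equality. ∎

### Part (c)

Taking $\xi=P_Z$ in (9) gives $E_M=E_1\le2R-1$.

By (8), the constraint $m\le\max(v,w)$ implies $\theta(\xi)\ge R-\frac12$. Let $\tau\in(0,\frac12)$ have binary entropy $(R-\frac12-\delta)/(1-\delta)$. Then $\xi(1)\ge\tau$. For $p\le\tau$ it follows that

$$E_2\ge(1-\delta)\,D\big(\mathrm{Ber}(\tau)\,\|\,\mathrm{Ber}(p)\big),$$

which tends to infinity as $p\to0$. ∎

## 5. Proof of Theorem 3

The key fact is that two hypotheses using disjoint parts of $y$ cause confusions that no choice of bins can remove.

**Lemma 5.** *Let $\mathcal A,\Omega_1,\Omega_2$ be finite sets. A word $x\in\mathcal A$ is estimated from $(f(x),y_1,y_2)$, where $y_i\in\Omega_i$ and $f$ takes at most $M$ values. For each $x$, let $F_x\subseteq\Omega_1$ have density $\alpha>0$ and let $F'_x\subseteq\Omega_2$ have density $\beta>0$.*

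*Let $\varepsilon$ be the fraction of errors among triples $(x,y_1,y_2)$ with $y_1\in F_x$. Let $\varepsilon'$ be the fraction among triples with $y_2\in F'_x$. If $g$ is a positive integer with $g\le|\mathcal A|/(2M)$ and $g\max(\alpha,\beta)\le1$, then*

$$\alpha\varepsilon+\beta\varepsilon'\ge\tfrac12(g-1)\alpha\beta.$$

*Proof.* Split each fiber of $f$ into groups of $g$ words, discarding fewer than $g$ words per fiber. This yields at least $|\mathcal A|/(2g)$ groups.

Draw $(y_1,y_2)$ uniformly, and call $x$ *active* if $y_1\in F_x$ or $y_2\in F'_x$. In one group, the expected number of active words is $g(\alpha+\beta-\alpha\beta)$. Since $y_1$ and $y_2$ are independent, the group has an active word with probability at most $1-(1-g\alpha)(1-g\beta)$.

At most one word of the group is decoded correctly. So the expected number of its words that are active and wrongly decoded is at least

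$$g(\alpha+\beta-\alpha\beta)-(g\alpha+g\beta-g^2\alpha\beta)=g(g-1)\alpha\beta.$$

Over all of $\mathcal A$, this expected number is at most $|\mathcal A|(\alpha\varepsilon+\beta\varepsilon')$. Summing over the groups proves the lemma. ∎

### The complementary delay

Let $P>0$ and $0<\delta<1$. Put $d'=d-n$ if $d>0$, and $d'=d+n$ if $d<0$. Then $d'\equiv d\pmod n$ and $s_{d'}=1-s_d$. So $d'$ correlates exactly the symbols that $d$ leaves independent.

Let $Q\in\mathcal Q_\delta$ have $Q_0=\mu\times\nu$. Let $V$ be a coupling of $\mu$ and $\nu$, and put $\bar\iota=\delta I_V(X;Y)$. Choose types $Q_{1,n}\to Q_1$ and $V_n\to V$ with denominators $n-|d|$ and $|d|$.

Let $\mathcal P_n$ be the set of $(x,y)$ for which $(x_j)$ and $(y_{j+d})$ have the marginal types of $Q_{1,n}$ on $\{s_d=1\}$, and those of $V_n$ on $\{s_d=0\}$. Define two subsets of $\mathcal P_n$:

- $\mathcal G_n$, where the joint type on $\{s_d=1\}$ is $Q_{1,n}$;
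- $\mathcal G'_n$, where the joint type on $\{s_d=0\}$ is $V_n$.

The source $(P,d)$ is uniform on $\mathcal G_n$ and gives it probability $2^{-nD(Q)+o(n)}$.

Write $Q^\eta$ for the law obtained from $Q$ by replacing $X$, with probability $\eta$, by an independent uniform letter. This keeps $Q_0$ a product and leaves $r_y$ unchanged. By concavity, each of $H(X|S)$ and $v$ becomes at least $(1-\eta)$ times its old value plus $\eta L_x$.

**Lemma 6.** *Let $R_x<L_x$.*

*(i) If $v(Q)\ge R_x$, every code has exponent at most $D(Q)$.*

*(ii) Suppose $0<r_x<\iota<\bar\iota$. If a code errs on at most a fraction $2^{-n(\bar\iota-r_x)+o(n)}$ of $\mathcal G'_n$, then its exponent at $(P,d)$ is at most $D(Q)+\bar\iota-r_x$.*

*Proof.* (i) This is the usual sphere-packing count. We have $v(Q^\eta)>R_x$. In the set $\mathcal G_n$ built from $Q^\eta$, each $y$ that occurs is paired with $2^{nv(Q^\eta)+o(n)}$ words $x$. At most $2^{nR_x}$ of them are decoded correctly. So the exponent is at most $D(Q^\eta)$. Let $\eta\to0$.

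(ii) Write $\mathcal P_n=\mathcal A\times\Omega_1\times\Omega_2$. Here $\mathcal A$ is the set of words $x$, and $\Omega_1,\Omega_2$ are the type classes of the parts of $y$ with $s_d=1$ and $s_d=0$. Let $F_x$ and $F'_x$ be the conditional type classes that define $\mathcal G_n$ and $\mathcal G'_n$. Lemma 5 applies for large $n$, with

$$\alpha=2^{-n\iota+o(n)},\qquad \beta=2^{-n\bar\iota+o(n)},\qquad g=\lfloor|\mathcal A|2^{-nR_x-1}\rfloor=2^{nr_x+o(n)}.$$

Since $\bar\iota>\iota$, the hypothesis gives $\varepsilon'=o(g\alpha)$. Hence $\varepsilon\ge g\beta/4$ for large $n$. Multiply by the probability of $\mathcal G_n$. ∎

### Part (a)

Let $\kappa$ be the infimum, over laws with $H(\mu)\ge H(P_X)$ and $H(\nu)\ge H(P_Y)$, of the largest mutual information of a coupling of $\mu$ and $\nu$.

We have $\kappa>0$. Indeed, all such laws have two masses at least some $c=c(P)>0$. Adding $\pm c^2$ in a checkerboard pattern to the corresponding $2\times2$ block of $\mu\times\nu$ gives a coupling at $\ell_1$-distance $4c^2$ from the product. Pinsker's inequality then applies. Put

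$$\delta_1=\frac{\min(L_x,L_y)}{\kappa+\min(L_x,L_y)}.$$

For $\delta>\delta_1$, every law in $\mathcal Q_\delta$ has $\iota<\delta\kappa$.

Take a minimizer $Q$ for $E_1$. We may assume $Q_0=\mu\times\nu$, since passing to the product of the marginals leaves $m,r_x,r_y$ unchanged and does not raise $D$. Also $H(\mu)\ge H(P_X)$, because otherwise replacing $\mu$ by $P_X$ would preserve the constraint and lower $\Phi$. Likewise $H(\nu)\ge H(P_Y)$.

If $R_y>L_y$, then $r_y<0\le r_x$. In the other rate region, (7) gives the same conclusion, after exchanging the two sources if necessary. Thus $m=\iota-r_x=R_x-v$.

If $v\ge R_x$, Lemma 6(i) gives the bound $D(Q)=E_1$.

Otherwise, for small $\eta>0$, the law $Q^\eta$ has $r_y<0<r_x<\iota$. Take a coupling of $\mu,\nu$ with mutual information at least $\kappa$, and apply the same noise to its $X$-coordinate. For small $\eta$, the result is a coupling of the marginals of $Q^\eta_0$ with $\delta I>\iota(Q^\eta)$. Mixing it with the product law gives a coupling $V$ with

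$$\iota(Q^\eta)<\bar\iota\le\iota(Q^\eta)+\eta.$$

Build $\mathcal G'_n$ from $Q^\eta$ and $V$. It is a union of $d'$-type classes with a common value of $m$, which tends to $\bar\iota-r_x(Q^\eta)$. A safe code therefore satisfies the hypothesis of Lemma 6(ii), and its exponent is at most $\Phi(Q^\eta)+\eta$. Let $\eta\to0$. ∎

### Parts (b) and (c)

Here $\rho=L-R_x>0$. For (c), set $\delta=\Delta$.

Let $\xi$ minimize (9). If the bracket in (9) is at most $0$, then $v(Q[\xi])\ge R_x$, and Lemma 6(i) gives both converses. Otherwise $\xi$ is a local, hence global, minimizer of the convex function obtained by dropping the positive part. By (6), $\xi=\zeta$. So for the converses we may assume

$$\rho<\iota:=(1-\delta)C,\qquad E_M=D(Q^*)+\iota-\rho.$$

**Proof of (b).** Since $\delta>\delta_0$, we have $\delta L>\iota$. Given $\eta>0$, choose a strictly positive law $\omega$ with

$$\iota<\bar\iota:=\delta(L-H(\omega))<\iota+\eta.$$

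Let $V$ be additive with noise $\omega$, and build $\mathcal G'_n$ from $Q^*$ and $V$. Let $P'$ be additive with noise $P'_Z\propto\omega^2$. Since $\bar\iota>\rho$, (6) and (9) give

$$E_M(P',1-\delta)=\delta D(\omega\|P'_Z)+\bar\iota-\rho.$$

The source $(P',d')$ is uniform on $\mathcal G'_n$ and gives it probability $2^{-n\delta D(\omega\|P'_Z)+o(n)}$. The code attains $E_M$ for this source, so it errs on at most a fraction $2^{-n(\bar\iota-\rho)+o(n)}$ of $\mathcal G'_n$. By Lemma 6(ii), its exponent at $(P,d)$ is at most $E_M(P,\delta)+\eta$. Let $\eta\to0$. ∎

**Proof of (c).** By (9), $E_M(P,\cdot)$ is nonincreasing. Apply Theorem 1 to a worst delay for each $n$, along subsequences on which $|d_n|/n$ converges. This gives achievability.

For the converse take $d=\lceil\Delta n\rceil$, so that $n-d\le d$. Choose types $\zeta_n\to\zeta$ with denominator $n-d$. Apply Lemma 5 with $\mathcal A=\mathbb F^n$, with $\Omega_1$ the set of values of $y_{d+1}^n$, with $\Omega_2$ the set of values of $y_1^d$, and with

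$$F_x=\{y_{d+1}^n-x_1^{n-d}\text{ has type }\zeta_n\},\qquad F'_x=\{y_1^{n-d}-x_{d+1}^n\text{ has type }\zeta_n\}.$$

Here $\alpha=\beta=2^{-n\iota+o(n)}$, and we take $g=\lfloor2^{n\rho-1}\rfloor$. The lemma gives

$$\max(\varepsilon,\varepsilon')\ge2^{-n(\iota-\rho)+o(n)}.$$

Under delay $d$ the source is uniform on the first event, and under delay $-d$ it is uniform on the second. Each event has probability $2^{-nD(Q^*)+o(n)}$ under its delay. So, for every scheme, one of these two delays has error probability at least $2^{-nE_M(P,\Delta)+o(n)}$. ∎

## References

1. N. Merhav, "Universal decoding for asynchronous Slepian–Wolf encoding," arXiv:2007.12863, 2020.
2. T. Matsuta and T. Uyematsu, "Coding theorems for asynchronous Slepian–Wolf coding systems," *IEEE Trans. Inf. Theory* 66 (2020), 4774–4795.
3. Y. Oohama and T. S. Han, "Universal coding for the Slepian–Wolf data compression system and the strong converse theorem," *IEEE Trans. Inf. Theory* 40 (1994), 1908–1919.
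4. I. Csiszár and J. Körner, "Graph decomposition: a new key to coding theorems," *IEEE Trans. Inf. Theory* 27 (1981), 5–12.
5. I. Csiszár, "Linear codes for sources and source networks: error exponents, universal coding," *IEEE Trans. Inf. Theory* 28 (1982), 585–592.
6. B. G. Kelly and A. B. Wagner, "Improved source coding exponents via Witsenhausen's rate," arXiv:1001.3885, 2010.
7. M. Dabirnia, H. Joudeh and A. Guillén i Fàbregas, "Dual domain expurgated error exponents for source coding with side information," arXiv:2508.03467, 2025.
8. R. Tamir and N. Merhav, "Trade-offs between error exponents and excess-rate exponents of typical Slepian–Wolf codes," arXiv:2005.08205, 2020.
9. I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011, Chapter 2.
10. V. V. Zyablov and M. S. Pinsker, "List concatenated decoding," *Problemy Peredachi Informatsii* 17(4) (1981), 29–33.
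11. A. D. Wyner and J. Ziv, "A theorem on the entropy of certain binary sequences and applications: Part I," *IEEE Trans. Inf. Theory* 19 (1973), 769–772.
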